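\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BC}{\mathbb C}
\newcommand{\BA}{\mathbb A}
\newcommand{\cH}{\mathcal H}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}

\title{Projective modules over the kernel of an arbitrary locally nilpotent derivation of $k[X_1,\dots,X_4]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic zero and $A$ the kernel of a non-zero locally nilpotent derivation $D$ of $k[X_1,\dots,X_4]$. Bhatwadekar, Gupta and Lokhande proved that projective $A$-modules are free if $A$ is regular and $D$ annihilates a variable. We remove the second hypothesis. We show that every regular kernel is finitely generated, has the motive and the $K$-groups of a point, and is contractible when $k=\BC$. Thus Miyanishi's question on projective modules has an affirmative answer for all regular kernels in $n$ variables exactly when $n\le4$.

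We also extend their criterion for $A$ to be a polynomial ring, determine $G_0(A)$ up to a finite group for every finitely generated kernel, and exhibit a singular kernel over which all projective modules are free.

\smallskip\noindent
{\bf Keywords.} Locally nilpotent derivation, projective module, Chow group, Grothendieck group, contractible threefold.
\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero, $R^{[n]}$ is a polynomial ring in $n$ variables over $R$, and projective modules are finitely generated. A derivation is {\bf locally nilpotent} if each element is killed by some power of it. Its kernel is the ring of invariants of the associated $\mathbb G_a$-action. The following question is due to M.~Miyanishi (see \cite[Section 11.17]{F}).

\smallskip\noindent
{\bf Question.} {\it Let $A$ be the kernel of a locally nilpotent derivation $D$ of $k^{[n]}$. Is every projective $A$-module free?}

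\smallskip
For $n\le3$ the kernel is a polynomial ring, so the answer is yes. Bhatwadekar, Gupta and Lokhande \cite{BGL} studied the case where $n=4$ and $D$ annihilates a variable. They showed that the answer can be no when $A$ is singular, and that nevertheless $G_0(A)=\BZ$. Their first main theorem says that a regular $A$ is a polynomial ring, so that its projective modules are free.

The positive results in \cite{BGL} rest on a description of $A$ as a tower of affine modifications over the annihilated variable, which comes from \cite{BD}. No such description is known for a general $D$, and it is not even known whether $A$ is finitely generated. Our main result (Theorem \ref{main}) makes no assumption on $D$.

\medskip\noindent
{\bf Theorem I.} {\it Let $A$ be the kernel of a non-zero locally nilpotent derivation of $k[X_1,\dots,X_4]$. Suppose that $A$ is regular, and put $X=\Spec A$. Then:
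\begin{enumerate}
\item[\rm(i)] $A$ is finitely generated over $k$.
\item[\rm(ii)] Every projective $A$-module is free.
\item[\rm(iii)] $X$ has the \'etale cohomology of a point. If $k=\BC$, it is contractible.
\item[\rm(iv)] The integral motive of $X$ is that of a point. In particular $K_i(k)\to K_i(A)$ is an isomorphism for every $i\ge0$.
\end{enumerate}}

The number of variables is optimal. Winkelmann's derivation of $k^{[5]}$ has a regular kernel with $\widetilde K_0=\BZ$ (see \cite[Remark 3.6(i)]{BGL}), and adjoining variables gives such kernels for all $n\ge5$.

One would like to conclude that $A=k^{[3]}$ in Theorem I. We do not prove this. It would solve the Zariski Cancellation Problem in dimension three, which remains open in characteristic zero \cite{Sur}, although cancellation has recently been shown to fail in dimension four \cite{OAI}. We do obtain this conclusion under a weaker hypothesis than that of \cite{BGL} (Theorem \ref{poly}).

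\medskip\noindent
{\bf Theorem II.} {\it In the situation of Theorem I, suppose that $A$ contains a polynomial $h$ such that $h:\BA^4\to\BA^1$ has normal fibres and its geometric generic fibre is an affine $3$-space. Then $A=k[h]^{[2]}$.}

\medskip
For singular kernels we prove the following (Theorem \ref{g0}). The kernels treated in \cite{BGL} are local complete intersections, so it contains the statement on $G_0$ in \cite[Theorem II]{BGL}.

\medskip\noindent
{\bf Theorem III.} {\it Let $A$ be the kernel of a non-zero locally nilpotent derivation of $k[X_1,\dots,X_4]$, and suppose that $A$ is finitely generated. Then $G_0(A)$ is the direct sum of $\BZ$ and a finite group. If $A$ is a local complete intersection, then $G_0(A)=\BZ$.}

\medskip
In view of Theorem I and the counterexamples in \cite{BGL}, one may ask whether freeness of projective modules characterises the regular kernels. It does not (Theorem \ref{example}).

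\medskip\noindent
{\bf Theorem IV.} {\it The singular ring $\BC[t,u,v,w]/(u^2-w^2(w-t)-t^3v)$ is the kernel of a triangular derivation of $\BC^{[4]}$, and all projective modules over it are free.}

\medskip
Theorems I and III are proved, with no extra effort, for the ring of invariants of any unipotent group acting on any $k^{[n]}$, provided that this ring has transcendence degree three.

Some earlier work is close to Theorem I. Kaliman and Saveliev \cite{KS} proved that the quotient of a smooth contractible affine threefold by a non-trivial $\mathbb G_a$-action is a smooth contractible surface. Liu and Roy \cite{LR} recently proved that vector bundles are trivial on a smooth contractible complex affine threefold with a rationally connected compactification. Once (i) and (iii) are known, their theorem gives a second proof of (ii) over $\BC$; our proof does not use it. For Koras--Russell threefolds of the first and second kind, the analogue of (iv) is due to Hoyois, Krishna and {\O}stv{\ae}r \cite{HKO}.

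Section \ref{prelim} fixes notation and lists the results we quote. Section \ref{cover} contains the main tool: outside codimension two, a finite cover of $\Spec A$ lifts to the affine space up to an affine bundle. This is in the spirit of Danielewski's fibre product construction, and it allows transfer arguments although the quotient map is not proper. Sections \ref{sI} to \ref{sIV} prove the four theorems in order.

\section{Preliminaries}\label{prelim}

Let $G$ be a unipotent algebraic group acting on $B=k^{[n]}$. Unless stated otherwise, $A=B^G$, and we assume that its field of fractions $K$ has transcendence degree three over $k$. The kernel of a non-zero locally nilpotent derivation of $k^{[4]}$ is the case $G=\mathbb G_a$, $n=4$. We write $X=\Spec A$, $d=n-3$, and $\pi:\BA^n\to X$ for the quotient map. Regular rings are Noetherian by definition.

\begin{lem}\label{basic}
The ring $A$ is factorially closed in $B$, and there is a non-zero $f\in A$ with $B_f=A_f[s_1,\dots,s_d]=A_f^{[d]}$.
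\end{lem}
\begin{proof}
Take a central series $(G_i)$ of $G$ with quotients $\mathbb G_a$, and put $B_i=B^{G_i}$. Then $B_{i+1}$ is the kernel of a locally nilpotent derivation $D_i$ of $B_i$ that commutes with $G$. Hence it is factorially closed in $B_i$. If $D_i\ne0$, the non-zero $G$-stable space $D_i(B_i)\cap B_{i+1}$ contains a non-zero invariant $f_i$, and $(B_i)_{f_i}=(B_{i+1})_{f_i}^{[1]}$. Let $f$ be the product of these $f_i$.
\end{proof}

We fix $f$ and the $s_i$. The lemma has the following consequences.
\begin{itemize}
\item $A$ is a UFD, $A^*=k^*$ and $A=K\cap B$.
\item A prime element $p$ of $A$ stays prime in $B$, and $pB\cap A=pA$. So the inverse image under $\pi$ of a closed set of codimension at least two has codimension at least two.
\item $X_f$ is a smooth variety, and $\pi$ has a section $\sigma:X_f\to\BA^n$.
\end{itemize}

\begin{rem}\label{lef}
The action and any finite set of polynomials are defined over a countable algebraically closed subfield $k_0$ of $k$. Taking invariants commutes with field extensions. We may therefore descend to $k_0$ and embed $k_0$ in $\BC$ when convenient.
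\end{rem}

We write $H^i(-,\BZ/m)$ for \'etale cohomology, $H_i(-,\BZ/m)$ for \'etale Borel--Moore homology, and $\cH^q$ for the Zariski sheaf associated with $H^q(-,\BZ/m)$. Tate twists of $\BZ/m$ are trivialised over $k$. We use freely purity, Artin's vanishing theorem for affine varieties, the Gersten resolution of $\cH^q$ \cite{BO}, the norm residue theorem \cite{V}, and the basic properties of Voevodsky's category $DM_{gm}(k)$ \cite{MVW}. We shall also need the following results.

\begin{thm}[Zariski \cite{Z}]\label{zar}
Let $R$ be a normal affine domain over a field $F$, and $L$ a subfield of its field of fractions that contains $F$ and has transcendence degree at most two over $F$. Then $L\cap R$ is finitely generated over $F$.
\end{thm}

\begin{thm}[Mohan Kumar--Murthy \cite{MM}, Asok--Fasel \cite{AF}]\label{vb}
If $Y$ is a smooth affine threefold over $k$ with $\CH^i(Y)=0$ for $i=1,2,3$, then every vector bundle on $Y$ is trivial.
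\end{thm}

\begin{thm}[Wildeshaus {\cite[Corollary 1.3, Theorem 1.12]{W}}]\label{wil}
Suppose that $k$ embeds in $\BC$. The triangulated subcategory of $DM_{gm}(k)_\BQ$ generated by Chow motives of abelian type is closed under direct summands, and an object of it with zero $\ell$-adic realisation is zero.
\end{thm}

\begin{thm}[Kaliman \cite{K}]\label{kal}
Let $Y$ be a smooth factorial complex affine threefold with only constant units and $H_3(Y(\BC),\BZ)=0$. Let $h:Y\to\BA^1$ be a trivial $\BA^2$-bundle over a dense open set. If the components of the remaining fibres have at most isolated singularities, then $\mathcal O(Y)=\BC[h]^{[2]}$.
\end{thm}

\section{A covering lemma}\label{cover}

\begin{lem}\label{cov}
Let $V\subseteq X$ be an open subscheme of finite type over $k$ containing all primes of height at most one. Then there exist
\begin{enumerate}
\item[\rm(a)] a smooth open set $U\subseteq V$ whose complement has codimension at least two,
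\item[\rm(b)] a smooth variety $T$ and a finite flat surjection $\rho:T\to U$,
\item[\rm(c)] a Zariski locally trivial bundle of affine spaces $E\to T$ and a morphism $E\to\BA^n$ over $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p$ be a prime factor of $f$. The algebra $B\otimes_AA_{(p)}$ is flat and of finite type over the discrete valuation ring $A_{(p)}$, and its closed fibre is non-empty. So it has a quasi-section. That is, there is an $A$-algebra map from $B$ to a valuation ring that dominates $A_{(p)}$ in some finite extension of $K$.

Choose a finite Galois extension $L/K$ containing these extensions for all $p\mid f$. Let $O_1,\dots,O_r$ be all the valuation rings of $L$ that dominate one of these $A_{(p)}$. The Galois group is transitive on those lying over a given $p$. Hence there is an $A$-algebra map $B\to O_j$ for every $j$.

Write $X_i=\beta_i(s_1,\dots,s_d)$ for the variables of $B$, with $\beta_i$ a polynomial over $A_f$. The $A$-algebra maps $B\to O_j$ correspond to the points $a\in L^d$ with $\beta_i(a)\in O_j$ for all $i$. These points form a non-empty set, open in the topology defined by $O_j$. By weak approximation, one point $a$ works for all $j$. Let $\lambda=(\lambda_1,\dots,\lambda_d)$ be indeterminates. Since $f$ lies in the maximal ideal of each $O_j$, for large $e$ we have
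\begin{equation}\label{int}
\beta_i(a+f^e\lambda)\in O_j[\lambda]\qquad\text{for all } i,j.
\end{equation}

Let $T'$ be the normalisation of $V$ in $L$. Put $T_0=T'_f$, and let $T_1\subseteq T'$ be the open set on which all coefficients of the polynomials (\ref{int}) are regular. By (\ref{int}), $T_0\cup T_1$ contains every point of codimension one. We have morphisms over $X$
\[
T_0\times\BA^d\to X_f\times\BA^d\subseteq\BA^n,\qquad T_1\times\BA^d\to\BA^n,
\]
the first with fibre coordinates $s$, the second given by (\ref{int}) with fibre coordinates $\lambda$. As $s_i\in B_f$, the coordinates of $a$ are regular on $T_0\cap T_1$. So the formula $s=a+f^e\lambda$ glues the two products to an affine bundle over $T_0\cup T_1$, and it glues the two morphisms.

To obtain $U$, remove from $V$ its singular locus, the image of the singular locus of $T'$, and the image of $T'\setminus(T_0\cup T_1)$. Let $T$ be the inverse image of $U$. A finite surjection of smooth varieties is flat.
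\end{proof}

We denote the degree of $\rho$ by $N$.

\begin{cor}\label{kill}
In the situation of Lemma \ref{cov}:
\begin{enumerate}
\item[\rm(i)] $N\cdot\CH^2(U)=0$.
\item[\rm(ii)] If $V$ is smooth and contains $\pi(\BA^n)$, then $N\cdot H^3(V,\BZ/m)=0$ for every $m$.
\end{enumerate}
\end{cor}
\begin{proof}
For Chow groups and for cohomology, pull-back from $T$ to $E$ is bijective and $\rho_*\rho^*=N$. So $N$ kills any class on $U$ that vanishes on $E$.

The map $E\to U$ factors through $\pi^{-1}(U)$. This is open in $\BA^n$ and so has $\CH^2=0$, which gives (i). In (ii) the map $E\to V$ factors through $\BA^n$. Hence $N\alpha|_U=0$ for all $\alpha\in H^3(V,\BZ/m)$. By purity, restriction to $U$ is injective on $H^3$, because $V\setminus U$ has codimension at least two.
\end{proof}

We next compute the cycle groups of $X$.

\begin{lem}\label{zero}
Suppose that $A$ is finitely generated. Then $\CH_0(X)=0$. If $X$ is smooth, then $H^3(X_F,\cH^q)=0$ for all $q$, all $m$ and all fields $F\supseteq k$.
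\end{lem}
\begin{proof}
Let $C_j$ be the cokernel of the residue map in Milnor $K$-theory
\[
\bigoplus_cK^M_{j+1}(F(c))\longrightarrow\bigoplus_xK^M_j(F(x)),
\]
where $c$ runs over the integral curves and $x$ over the closed points of $X_F$. For $F=k$ we have $C_0=\CH_0(X)$. For smooth $X$ we have $H^3(X_F,\cH^{j+3})=C_j/m$, and $H^3(X_F,\cH^q)=0$ for $q<3$. We show that $C_j=0$ if $F=k$ or $X$ is smooth.

Let $\alpha$ be a symbol at a point $x$ with $f(x)=0$. Choose a curve $c$ through $x$, not contained in $\{f=0\}$, whose normalisation has a point $y$ over $x$ with $F(y)=F(x)$. The last condition is automatic if $F=k$; if $X$ is smooth, take $c$ regular at $x$. By weak approximation there is a symbol in $K^M_{j+1}(F(c))$ with residue $\alpha$ at $y$ whose entries are units at the other zeros of $f$ on the normalisation. So $C_j$ is generated by classes at points where $f\ne0$.

Let $\alpha$ be a class at such a point $x$, and put $L=F(x)$. Through the $L$-point $\sigma(x)$ of $\BA^n$ choose a line on which $\pi$ is not constant. This gives a morphism $\gamma:\Spec L[\tau]\to X_F$ with $\gamma(0)=x$. It is finite, being a non-constant map from the affine line to an affine scheme. The only residue of $\{\tau\}\cdot\alpha$ on this line is $\alpha$ at the origin. Finite push-forward commutes with residues \cite{Ro}, so $\alpha=0$ in $C_j$.
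\end{proof}

\begin{prop}\label{chow}
Suppose that $A$ is finitely generated. Then the cycle map $\CH_1(X)/m\to H_2(X,\BZ/m)$ is injective for every $m$, and $\CH_1(X)$ is finitely generated.
\end{prop}
\begin{proof}
Consider the niveau spectral sequence of \cite{BO},
\[
E^1_{p,q}=\bigoplus_{\dim x=p}H^{p-q}(k(x),\BZ/m)\ \Longrightarrow\ H_{p+q}(X,\BZ/m).
\]
We have $E^2_{1,1}=\CH_1(X)/m$, and the kernel of the cycle map is the image of $E^2_{3,0}$. Since $X$ is normal, $E^2_{3,0}=H^0(X_{\rm reg},\cH^3)$.

The complement of $\pi^{-1}(X_{\rm reg})$ in $\BA^n$ has codimension at least two. Therefore
\[
H^0(\pi^{-1}(X_{\rm reg}),\cH^3)=H^0(\BA^n,\cH^3)=0.
\]
Restricting along $\sigma$, we see that every element of $E^2_{3,0}$ vanishes on $X_f$, and so is zero. This proves injectivity. In particular $\CH_1(X)/m$ is finite.

Apply Lemma \ref{cov} with $V=X$. By Corollary \ref{kill}(i), $N\cdot\CH_1(X)$ lies in the subgroup generated by the finitely many curves in $X\setminus U$. As $\CH_1(X)/N$ is finite, $\CH_1(X)$ is finitely generated.
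\end{proof}

\section{Theorem I}\label{sI}

In this section $A$ is regular. We begin with finite generation. Step 1 below is a standard argument, compare \cite{On}; the essential point is Step 4.

\begin{prop}\label{fg}
The ring $A$ is finitely generated over $k$.
\end{prop}
\begin{proof}
Let $V$ be the set of primes $P$ such that $A_g$ is finitely generated for some $g\notin P$. It is open and quasi-compact, hence a smooth variety. We must show that $V=X$.

\smallskip\noindent
{\it Step 1. If $A_P$ is a localisation of a finitely generated subalgebra $A'$ of $A$, then $P\in V$.}
We may enlarge $A'$ so that it is normal, contains $f$, and has $A'_f=A_f$. Put $P'=P\cap A'$. Choose $g\in A'\setminus P'$ lying in each height one prime of $A'$ that contains $f$ and is not contained in $P'$. Let $Q$ be a height one prime of $A'$ with $g\notin Q$. Then $f\notin Q$ or $Q\subseteq P'$, and in both cases $A\subseteq A'_Q$. By normality $A_g=A'_g$.

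\smallskip\noindent
{\it Step 2. If $A/P\ne k$, then $P\in V$.}
Choose $t\in A$ transcendental modulo $P$, and let $S=k[t]\setminus\{0\}$. By Theorem \ref{zar}, the ring $S^{-1}A=K\cap S^{-1}B$ is finitely generated over $k(t)$. So Step 1 applies.

\smallskip\noindent
{\it Step 3. Let $\m$ be a maximal ideal with $A/\m=k$. If $\m$ has height three, or lies in the image of $\pi$, then $\m\in V$.}
Let $x_1,\dots,x_c\in A$ be a regular system of parameters of $A_\m$. They are algebraically independent, so $c\le3$.

Suppose that $\m$ lies under a maximal ideal $\n$ of $B$. For each $r$, any $a\in A$ is congruent modulo $\m^r$ to a polynomial in the $x_i$. Hence
\[
dx_1\wedge\dots\wedge dx_c\wedge da\in\n^{r-1}\Omega^{c+1}_{B_\n/k}\qquad\text{for all }r,
\]
and this form is zero. Thus $K$ is algebraic over $k(x_1,\dots,x_c)$, and $c=3$.

Now let $c=3$. Take a normal finitely generated subalgebra $A'\subseteq A$ with field of fractions $K$ and containing the $x_i$. Put $\m'=\m\cap A'$. The completion of $A'_{\m'}$ is a three-dimensional domain that maps onto the three-dimensional completion of $A_\m$. So the completions are equal, and $A_\m$ is faithfully flat over $A'_{\m'}$. Having the same field of fractions, these two rings are equal, and Step 1 applies.

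\smallskip\noindent
{\it Step 4. The set $W=X\setminus V$ is empty.}
Primes of height at most one lie in the image of $\pi$. By Steps 2 and 3, $V$ contains this image, and $W$ consists of maximal ideals of height two. Since $W$ is closed and $A$ is Noetherian, $W$ is finite.

Apply Lemma \ref{cov} to $V$, choose a prime $\ell\nmid N$, and consider the exact sequence
\begin{equation}\label{loc}
H^3(V,\BZ/\ell)\longrightarrow H^4_W(X,\BZ/\ell)\longrightarrow H^4(X,\BZ/\ell).
\end{equation}
The first term is zero by Corollary \ref{kill}(ii). The last is zero because $X$ is a filtered limit of affine varieties of dimension at most three. By absolute purity for the regular scheme $X$ \cite{Fu}, the middle term is $(\BZ/\ell)^W$. Hence $W=\emptyset$.
\end{proof}

From now on $X$ is a smooth affine threefold.

\begin{prop}\label{acyc}
We have $H^i(X,\BZ/m)=0$ for all $i>0$ and all $m$. If $k=\BC$, then $X$ is contractible.
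\end{prop}
\begin{proof}
Artin's theorem deals with $i>3$. Since $A^*=k^*$ and ${\rm Pic}(A)=0$, the Kummer sequence gives $H^1=0$ and embeds $H^2(X,\BZ/m)$ in ${\rm Br}(X)\subseteq{\rm Br}(X_f)$. But the inclusion $X_f\to X$ factors through $\BA^n$ by means of $\sigma$. So $H^2=0$.

It follows that $H^3(X,-)$ is exact on finite constant coefficients. Let $\ell$ be a prime and $\ell^a$ the exact power of $\ell$ dividing the integer $N$ obtained for $V=X$. Multiplication by $\ell^a$ on $H^3(X,\BZ/\ell^{a+1})$ factors as
\[
H^3(X,\BZ/\ell^{a+1})\twoheadrightarrow H^3(X,\BZ/\ell)\hookrightarrow H^3(X,\BZ/\ell^{a+1}).
\]
It is zero by Corollary \ref{kill}(ii). So $H^3(X,\BZ/\ell)=0$ for every $\ell$, which proves the first assertion.

Let $k=\BC$. The integral homology of $X(\BC)$ is finitely generated, so it vanishes in positive degrees. The map $\pi_1(X_f)\to\pi_1(X)$ is surjective and factors through $\pi_1(\BC^n)$. Hence $X$ is simply connected, and Whitehead's theorem shows that it is contractible.
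\end{proof}

\begin{prop}\label{mot}
The map $M(X)\to\BZ$ is an isomorphism in $DM_{gm}(k)$.
\end{prop}
\begin{proof}
By Remark \ref{lef} we may assume that $k$ embeds in $\BC$. The point $\pi(0)$ gives a splitting $M(X)=\BZ\oplus M$. Let ${\rm pr}:M(X)\to M$ be the projection. Its composite with $M(\BA^n)\to M(X)$ is zero.

\smallskip\noindent
{\it Rational coefficients.}
Apply Lemma \ref{cov} with $V=X$. Since $M(E)\cong M(T)$, the map ${\rm pr}$ vanishes on $M(T)$. Composing with the transfer $M(U)\to M(T)$ shows that $N\cdot{\rm pr}$ vanishes on $M(U)$. So $N\cdot{\rm id}_M$ factors through the cone $Q$ of $M(U)\to M(X)$, and $M_\BQ$ is a direct summand of $Q_\BQ$.

Stratify $X\setminus U$ by smooth curves and points. The Gysin triangles show that $Q$ is built from Tate twists of motives of smooth projective curves and points. Thus $M_\BQ$ belongs to the category of Theorem \ref{wil}. Its realisation is zero by Proposition \ref{acyc}. Hence $M_\BQ=0$, that is, ${\rm id}_M$ is torsion.

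\smallskip\noindent
{\it Finite coefficients.}
Fix a prime $\ell$ and a finitely generated field $F$ over $k$. Using $\pi(0)$, split off the contribution of $\Spec F$ from the spectral sequence
\[
E_2^{p,q}=H^p(X_F,\cH^q)\ \Longrightarrow\ H^{p+q}(X_F,\BZ/\ell),\qquad 0\le p\le3.
\]
The remaining, reduced, spectral sequence converges to zero, by Proposition \ref{acyc} and the Hochschild--Serre spectral sequence. Its column $p=3$ vanishes by Lemma \ref{zero}. Its column $p=0$ vanishes too: restriction to $(X_f)_F$ is injective on $H^0(-,\cH^q)$ and factors through $H^0(\BA^n_F,\cH^q)=H^q(F,\BZ/\ell)$. Only the columns $p=1,2$ are left, so there are no differentials. Hence all reduced terms are zero.

By \cite{V}, the Zariski cohomology sheaves of the motivic complex $\BZ/\ell(3)$ are $\cH^0,\dots,\cH^3$. So the reduced motivic cohomology of $X_F$ with coefficients in $\BZ/\ell(3)$ vanishes. These groups are the values at $F$ of the cohomology sheaves of the effective motivic complex $M^\vee(3)\otimes\BZ/\ell$. A homotopy invariant sheaf with transfers that vanishes on all such fields is zero \cite[Lecture 11]{MVW}. Therefore $M^\vee\otimes\BZ/\ell=0$, and $\ell\cdot{\rm id}_M$ is invertible.

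This holds for every $\ell$, and ${\rm id}_M$ is torsion. Hence $M=0$.
\end{proof}

We can now prove Theorem I, in its more general form.

\begin{thm}\label{main}
Let $A$ be the ring of invariants of a unipotent group acting on $k^{[n]}$. If $A$ is regular and has transcendence degree three, then assertions {\rm(i)--(iv)} of Theorem I hold.
\end{thm}
\begin{proof}
Assertions (i) and (iii) are Propositions \ref{fg} and \ref{acyc}.

For (ii), $\CH^1(X)=0$ because $A$ is a UFD, and $\CH^3(X)=0$ by Lemma \ref{zero}. Also $H_2(X,\BZ/m)=H^4(X,\BZ/m)=0$. By Proposition \ref{chow}, the group $\CH^2(X)$ is therefore both divisible and finitely generated, so it is zero. Now apply Theorem \ref{vb}.

For (iv), Proposition \ref{mot} shows that $X\to\Spec k$ induces an isomorphism on motivic cohomology. The spectral sequence from motivic cohomology to $K$-theory \cite{FS} gives the statement on $K_i$.
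\end{proof}

\section{Theorem II}\label{sII}

The map $\pi$ need not be surjective, but it cannot avoid a whole curve.

\begin{lem}\label{curve}
If $A$ is regular, then every closed irreducible curve $C\subset X$ meets $\pi(\BA^n)$.
\end{lem}
\begin{proof}
Otherwise Corollary \ref{kill}(ii) applies to $V=X\setminus C$. In the sequence (\ref{loc}) with $W=C$ and $\ell\nmid N$, the outer terms vanish and the middle term is $\BZ/\ell$. This is absurd.
\end{proof}

\begin{thm}\label{poly}
Let $D$ be a non-zero locally nilpotent derivation of $B=k^{[4]}$ with regular kernel $A$. Let $h\in A\setminus k$, and let $F$ be an algebraic closure of $k(h)$. Suppose that $B\otimes_{k[h]}F=F^{[3]}$ and that $B/(h-\lambda)$ is normal for every $\lambda\in k$. Then $A=k[h]^{[2]}$.
\end{thm}
\begin{proof}
By Proposition \ref{fg} and Remark \ref{lef} we may take $k=\BC$, since an isomorphism with $\BC[h]^{[2]}$ can be specialised back to $k_0$. The ring $A\otimes_{k[h]}F$ is the kernel of a non-zero locally nilpotent derivation of $F^{[3]}$. So it is $F^{[2]}$ by Miyanishi's theorem \cite{Mi}. Forms of the affine plane are trivial in characteristic zero \cite{Kam}. Hence $h:X\to\BA^1$ is a trivial $\BA^2$-bundle over a dense open set.

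Suppose that $dh$ vanishes along a curve $C\subset X$. By Lemma \ref{curve}, $\pi^{-1}(C)$ is non-empty. Since $X$ is smooth, it has codimension at most two in $\BA^4$. It consists of critical points of $h$, so some fibre of $h:\BA^4\to\BA^1$ is singular along a surface. This contradicts normality.

Thus $h$ has finitely many critical points on $X$. As $X$ is contractible, Theorem \ref{kal} applies.
\end{proof}

\begin{rem}
The hypotheses hold when $h$ is a variable. They hold more generally when $h:\BA^4\to\BA^1$ is an $\BA^3$-fibration, whether or not it is trivial. Removing the normality hypothesis would show that $R^{[1]}\ne\BC^{[4]}$ for the Russell cubic $R=\BC[x,y,z,t]/(x^2y+x+z^2+t^3)$, as one sees by taking $h=x$. That problem is open.
\end{rem}

\section{Theorem III}\label{sIII}

\begin{thm}\label{g0}
Let $A$ be the ring of invariants of a unipotent group acting on $k^{[n]}$. Suppose that $A$ is finitely generated of dimension three. Then $G_0(A)=\BZ\oplus\Gamma$ with $\Gamma$ finite. If $A$ is a local complete intersection, then $\Gamma=0$.
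\end{thm}
\begin{proof}
Filter $G_0(A)$ by dimension of support. The $i$-th graded piece is a quotient of $\CH_i(X)$. We have $\CH_2(X)=0$ by factoriality and $\CH_0(X)=0$ by Lemma \ref{zero}. So the kernel $\Gamma$ of the rank map is a quotient of $\CH_1(X)$, which is finitely generated by Proposition \ref{chow}.

We show that $\CH_1(X)$ is torsion. Chow groups inject under extensions of algebraically closed fields, so by Remark \ref{lef} we may assume that $k=\BC$. An element in the kernel of
\[
\CH_1(X)\longrightarrow H_2^{BM}(X(\BC),\BZ)
\]
is divisible by every $m$, by Proposition \ref{chow}. Hence this map is injective. By \cite{BBFGK}, the rational class of an algebraic cycle lifts to intersection homology with closed supports. For a curve the relevant group is $I\!H^4(X,\BQ)$, which vanishes because $X$ is an affine threefold. So $\CH_1(X)$ is finite.

Suppose that $X$ is a local complete intersection, and let $\ell$ be a prime. Then the shifted constant sheaf $\BZ/\ell[3]$ is perverse \cite{I}. Artin's theorem gives $H^2_c(X,\BZ/\ell)=0$, and by duality $H_2(X,\BZ/\ell)=0$. Thus $\CH_1(X)/\ell=0$ for all $\ell$, and $\CH_1(X)=0$.
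\end{proof}

\section{Theorem IV}\label{sIV}

In this section $k=\BC$. Recall that $NK_0(R)$ is the cokernel of $K_0(R)\to K_0(R^{[1]})$.

\begin{lem}\label{nk}
Let $R$ be a three-dimensional affine $\BC$-domain. Suppose that $\Spec R$ is \'etale locally the quotient of a normal affine toric variety by a finite group. Then every projective $R[T]$-module is extended from $R$.
\end{lem}
\begin{proof}
For normal toric varieties and their finite quotients, the graded pieces $\underline\Omega^p$ of the Du Bois complex have no higher cohomology sheaves \cite[Proposition E and Section 4]{SVV}. This property is \'etale local. The complexes $\underline\Omega^p$ compute the cdh cohomology of $\Omega^p_{/\BC}$ \cite{HJ}. So $H^q_{\rm cdh}(S,\Omega^p_{/\BC})=0$ for $q>0$ and every local ring $S=R_\m$ at a maximal ideal.

The cdh sheaf $\Omega^p_{/\BQ}$ has a finite filtration with quotients $\Omega^i_{\BC/\BQ}\otimes_\BC\Omega^{p-i}_{/\BC}$, so the same vanishing holds for it. As $S$ is normal, \cite[(0.5)]{CHWW} gives
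\[
NK_0(S)\cong\bigoplus_{p=1}^{2}H^p_{\rm cdh}(S,\Omega^p_{/\BQ})\otimes_\BQ T\BQ[T]=0.
\]
Hence projective $S[T]$-modules are stably free. Rao \cite{R} proved that stably free $S[T]$-modules are free when $S$ is Noetherian, local, of dimension three and contains $1/6$. Quillen's patching theorem \cite{Q} finishes the proof.
\end{proof}

\begin{thm}\label{example}
Let $D=t^3\partial_x-(3x^2+t)\partial_y-2x\partial_z$ on $B=\BC[t,x,y,z]$. Its kernel is isomorphic to
\[
A=\BC[t,u,v,w]/(u^2-w^2(w-t)-t^3v),
\]
which is singular along the line $t=u=w=0$. Every projective $A$-module is free.
\end{thm}
\begin{proof}
Put $u=x^3+tx+t^3y$ and $w=x^2+t+t^3z$. Both are killed by $D$. The polynomial $u^2-w^2(w-t)$ equals $t^3v$ for some $v\in B$, and
\[
(u,w,v)\equiv(x^3,\ x^2,\ 2x^3y-3x^4z)\pmod t.
\]
This defines a map $A\to\ker D$. It is bijective after inverting $t$, since $B_t=\BC[t^{\pm1},u,w][x]$. The congruence shows that $A/tA\to B/tB$ is injective. Hence $A=\ker D$.

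We check the hypothesis of Lemma \ref{nk}. The binary cubic $c=w^3-tw^2+vt^3$ in $(w,t)$ has discriminant $v(4-27v)$ and never has a triple root. \'Etale locally on the $v$-line, we may therefore split off a simple linear factor and complete the square. In new linear coordinates,
\[
c=t'(w'^2-\delta t'^2),
\]
where the function $\delta$ of $v$ is a unit times the discriminant and so has at most simple zeros. The substitution $(t',w')\mapsto(\mu^2t',\mu^{-1}w')$ multiplies $\delta$ by $\mu^6$. Thus we may arrange that $\delta$ is an \'etale coordinate near any given point.

So $\Spec A$ is \'etale locally isomorphic to the hypersurface $u^2=t'(w'^2-\delta t'^2)$. Setting $t'=a^2$ and $u=ab$ exhibits this hypersurface as the quotient of the normal toric threefold
\[
(w'-b)(w'+b)=\delta a^4
\]
by the involution $(a,b)\mapsto(-a,-b)$.

Finally we use the Swan--Weibel homotopy trick. Grade $A$ by $\deg t=\deg w=2$, $\deg u=3$ and $\deg v=0$. Let $\varphi:A\to A[T]$ send an element $g$ of degree $i$ to $gT^i$. For a projective $A$-module $P$, the module $\varphi^*P$ is extended from $A$ by Lemma \ref{nk}. Comparing $T=1$ with $T=0$ shows that $P$ is extended from the degree zero part $\BC[v]$. So $P$ is free.
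\end{proof}

\end{document}
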